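\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmI}{Theorem}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{quest}{Question}
\newtheorem{prb}{Problem}
\theoremstyle{definition}
\newtheorem{exl}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\gamma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Fitting centroids of crossing and of nested convex bodies}
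\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When can two convex bodies in $\R^d$ be given a common centroid by a projective transformation, and in how many ways? Izmestiev proved existence for nested bodies, and uniqueness modulo affine maps if the inner body has Hilbert diameter below a constant of order $1/d$. We strengthen both statements.

For existence, no inclusion is needed: it suffices that the boundaries are nowhere tangent and that the set difference of the bodies is not contractible. For uniqueness, we determine the optimal bound on the diameter for every outer body, up to a factor $1+O(1/d)$. Izmestiev's constant is the worst case. For simplices, cubes and sections of symmetric cones the optimal bound has order $1/\sqrt d$, and for odd-dimensional simplices we find it exactly. Beyond the range of uniqueness, we bound the dimension of the set of solutions, sharply up to a constant factor.
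\end{abstract}

\maketitle

\section{Introduction}
\subsection{The setup}
We study the following question, posed by Izmestiev \cite{Izm}.
\begin{quote}
In how many ways can one choose the hyperplane at infinity so that two given sets $K_1,K_2\subset\R^d$ acquire the same centroid?
\end{quote}
Write $\bc(K)$ for the centroid of $K$. A projective transformation $\phi$ is \emph{admissible} for $K$ if it sends no point of $\conv K$ to infinity. A \emph{solution} for the pair $(K_1,K_2)$ is a transformation $\phi$, admissible for both sets and taken modulo post-composition with affine maps, such that $\bc(\phi(K_1))=\bc(\phi(K_2))$.

For convex bodies $K_2\subset\inn K_1$, the diameter of $K_2$ in the Hilbert metric of $K_1$ is
\begin{equation}\label{eqn:Diam}
\diam_{K_1}(K_2)=\max\frac12\log\frac{f(p)g(q)}{f(q)g(p)},
\end{equation}
where $p,q$ range over $K_2$, and $f,g$ over the non-zero affine functions that are non-negative on $K_1$. The main theorem of \cite{Izm} is as follows.

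\begin{thmI}[{\cite[Theorem 6]{Izm}}]
Every pair of convex bodies $K_2\subset\inn K_1$ has a solution. The solution is unique if
\[
\diam_{K_1}(K_2)<2\artanh\kappa_d,\qquad \kappa_d=\sqrt{\frac{6}{(d+1)(d+2)}}.
\]
If $K_1$ is a cross-polytope, then $\kappa_d$ cannot be increased.
\end{thmI}

In \cite{Izm} the bound is imposed on the Hilbert width, which equals $\diam_{K_2^\circ}(K_1^\circ)$. Here $0\in\inn K_2$ and $K^\circ=\{y\mid 1+\langle x,y\rangle\ge0\ \forall x\in K\}$. This is the same number as \eqref{eqn:Diam}, because $f$ and $g$ may be taken in the form $1+\langle\cdot,y\rangle$ with $y\in K_1^\circ$.

We know of no later improvement of this theorem. It leaves three questions open, the first of which is \cite[Problem 7]{Izm}.

\begin{quest}\label{q:1}
What ensures existence when the sets are not nested?
\end{quest}
\begin{quest}\label{q:2}
What is the optimal bound on the diameter for a given $K_1$?
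\end{quest}
\begin{quest}\label{q:3}
How large can the set of solutions be when the bound is exceeded?
\end{quest}

\subsection{Crossing sets}
Our answer to Question \ref{q:1} does not require convexity. Call $K\subset\R^d$ \emph{regular} if it is either a finite set affinely spanning $\R^d$, or a compact $d$-dimensional set that is cusp-free in the sense of \cite{Izm}. The latter means that each point of $K\cap\partial\conv K$ is a vertex of a $d$-simplex lying in $K$. Convex bodies are regular.

\begin{dfn}
Two convex bodies are \emph{transversal} if no hyperplane supports both of them at a common point.
\end{dfn}

Solutions are the critical points of a function $F$ recalled in Section \ref{sec:Func}, so that one can speak of their non-degeneracy and their index.

\begin{thm}\label{thm:Exist}
Let $K_1,K_2\subset\R^d$ be regular sets with transversal convex hulls $P_1,P_2$. If $P_2\setminus P_1$ is not contractible, then the pair $(K_1,K_2)$ has a solution.

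If all solutions are non-degenerate, then the number of those of index $k$ is at least the reduced Betti number $\tilde b_{k-1}(P_2\setminus P_1)$.
\end{thm}

The empty set is not contractible and has $\tilde b_{-1}=1$. Thus the nested case $P_2\subset\inn P_1$ is the simplest instance of the theorem. A degree argument was proposed in \cite[Section 7.4]{Izm} for plane figures one of which protrudes from the other at least twice; there $P_2\setminus P_1$ is disconnected. Neither hypothesis of Theorem \ref{thm:Exist} can be dropped, see Example \ref{exl:None}.

Topological methods have also been applied to a different problem about centroids, that of barycentric hyperplane sections, see \cite{PTW,HJV}.

\subsection{Nested bodies}
To answer Question \ref{q:2} we attach three projective invariants to a convex body.

\begin{dfn}
The \emph{uniqueness threshold} $D(K)\in[0,\infty]$ of a convex body $K$ is the infimum of $\diam_K(K_2)$ over all convex bodies $K_2\subset\inn K$ such that $(K,K_2)$ has more than one solution. For $p=1,2$ put
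\[
\sigma_p(K)=\inf_{K'}\,\inf_u\,\sup_s\frac{\sqrt3\,\|u\|_2}{\|s\|_p}.
\]
Here $K'$ is an admissible projective image of $K$, $u$ is a non-zero affine function vanishing at $\bc(K')$, and $s$ is an affine function with $s\ge|u|$ on $K'$. The norms refer to the uniform probability measure on $K'$.
\end{dfn}

The number $\sigma_1$ has a simple meaning. Normalize $K'$ so that its covariance matrix is the identity, and let the centroid divide a chord of $K'$ into parts of lengths $a$ and $b$. By Lemma \ref{lem:Dual},
\begin{equation}\label{eqn:Chord}
\sigma_1(K)=\frac{\sqrt3}{2}\inf\Big(\frac1a+\frac1b\Big),
\end{equation}
the infimum being over all $K'$ and all such chords. We set $\artanh x=\infty$ for $x\ge1$.

\begin{thm}\label{thm:Unique}
For every convex body $K\subset\R^d$ we have
\begin{equation}\label{eqn:Main}
\max\{2\artanh\sigma_2(K),\,2\arsinh\sigma_1(K)\}\le D(K)\le\artanh(2\sigma_1(K))
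\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{eqn:Range}
\kappa_d\le\sigma_2(K)\le\sigma_1(K)\le C/\sqrt d.
\end{equation}
In particular, as $d\to\infty$, uniformly over all convex bodies $K\subset\R^d$,
\[
D(K)=2\sigma_1(K)\big(1+O(1/d)\big).
\]
\end{thm}

Since $\sigma_2\ge\kappa_d$, this contains the uniqueness statement of Izmestiev's theorem. The next result shows that the gain can be of order $\sqrt d$, the largest that \eqref{eqn:Range} permits. Recall that a cone is \emph{symmetric} if it is self-dual and its linear automorphisms act transitively on its interior.

\begin{thm}\label{thm:Sym}
Let $d\ge2$. If the cone over $K\subset\R^d$ is symmetric, for example if $K$ is a simplex, then
\[
D(K)\ge2\artanh\sqrt{\frac3{d+2}}.
\]
Equality holds for simplices of odd dimension and for irreducible cones of even rank. For the cube we have
\[
\frac1{2\sqrt{d+1}}\le\sigma_1([-1,1]^d)\le\frac1{\sqrt d}.
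\]
\end{thm}

Irreducible cones of rank two are the cones over balls, and this case is \cite[Theorem 7]{Izm}. Further equality cases are the bodies of positive semidefinite matrices of even size and trace one.

A \emph{Santal\'o point of a pair} of convex bodies is a common interior point with respect to which their polars have the same centroid \cite{Izm}. Polarity turns our theorems into the following.

\begin{cor}\label{cor:Santalo}
If $L_1,L_2$ are transversal convex bodies and $L_2\setminus L_1$ is not contractible, then $(L_1,L_2)$ has a Santal\'o point. If $0\in\inn L_2$, $L_2\subset\inn L_1$, and $\diam_{L_1}(L_2)$ is less than the left hand side of \eqref{eqn:Main} for $K=L_2^\circ$, then this point is unique.
\end{cor}

\subsection{Beyond the threshold}
A bound on the diameter restricts the set of solutions even when it is too weak to give uniqueness. This is our answer to Question \ref{q:3}.

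\begin{thm}\label{thm:Dim}
Let $0<t<1$, and let $K_2\subset\inn K_1$ be convex bodies in $\R^d$ with $\diam_{K_1}(K_2)\le2\artanh t$. Then every smooth submanifold consisting of solutions has dimension at most $Ctd$, where $C$ is an absolute constant.

Conversely, if $1\le k<d$ and $t^2>\frac{(k+1)(k+2)}{(d+1)(d+2)}$, then some such pair has a $(k-1)$-dimensional sphere of solutions.
\end{thm}

\subsection{Plan of the paper}
Section \ref{sec:Func} recalls the variational approach of \cite{Izm}, on which all our arguments are built.

Section \ref{sec:Cross} proves Theorem \ref{thm:Exist}.

Section \ref{sec:Moment} contains the main new estimate, Proposition \ref{prp:Key}, which bounds the moment of inertia of a convex body lying in a wedge.

Section \ref{sec:Nested} proves Theorem \ref{thm:Unique}, and Sections \ref{sec:Special} and \ref{sec:Dim} prove Theorems \ref{thm:Sym} and \ref{thm:Dim}.

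Section \ref{sec:Open} lists what remains open.

\section{Solutions as critical points}\label{sec:Func}
Let $K$ be a regular set with $0\in\inn\conv K$. Modulo affine maps, the admissible transformations of $K$ are represented, each exactly once, by
\[
\phi_y(x)=\frac{x}{1+\langle x,y\rangle},\qquad y\in\inn K^\circ.
\]
For a $d$-dimensional and for a finite $K$ put, respectively,
\[
F_K(y)=\frac1{d+1}\log\int_K\frac{dx}{(1+\langle x,y\rangle)^{d+1}},\qquad
F_K(y)=-\frac1{|K|}\sum_{x\in K}\log(1+\langle x,y\rangle).
\]
The next lemma collects facts from \cite{Izm}. We write $\Cov$ for the covariance matrix of the uniform probability measure.

\begin{lem}\label{lem:F}
The function $F_K$ is smooth and strictly convex, it tends to $+\infty$ at $\partial K^\circ$, and $\grad F_K(y)=-\bc$, where $\bc=\bc(\phi_y(K))$. If $\dim K=d$, then
\[
D^2F_K(y)=(d+2)\Cov(\phi_y(K))+\bc\otimes\bc.
\]
\end{lem}
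\begin{proof}
The finite case is immediate. Let $\dim K=d$. The Jacobian of $\phi_y$ is $(1+\langle x,y\rangle)^{-d-1}$, so both formulas follow by differentiating under the integral sign. If $y_0\in\partial K^\circ$, then $1+\langle x_0,y_0\rangle=0$ for some $x_0\in K\cap\partial\conv K$. Take a simplex $S\subset K$ with vertices $x_0,\dots,x_d$. Then $\vol\phi_y(S)=\vol S/\prod_j(1+\langle x_j,y\rangle)\to\infty$ as $y\to y_0$.
\end{proof}

Given two such sets, write $F_i=F_{K_i}$. The solutions are the critical points of
\[
F=F_1-F_2\quad\text{on}\quad\Omega=\inn K_1^\circ\cap\inn K_2^\circ.
\]
If both sets are $d$-dimensional, then at a critical point
\begin{equation}\label{eqn:Hess}
D^2F(y)=(d+2)\big(\Cov(\phi_y(K_1))-\Cov(\phi_y(K_2))\big).
\end{equation}

\section{Fitting centroids of crossing sets}\label{sec:Cross}
Here $K_i$ and $P_i$ are as in Theorem \ref{thm:Exist}. Transversal bodies with disjoint interiors are disjoint. In that case $P_2\setminus P_1$ is contractible and there is nothing to prove. So we assume $0\in\inn P_1\cap\inn P_2$.

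\subsection{Directions in which one body protrudes}
Let $h_i$ be the support function of $P_i$, and put
\[
r=\log(h_2/h_1),\qquad A_c=\{\theta\in S^{d-1}\mid r(\theta)>c\}.
\]

\begin{lem}\label{lem:A0}
The spaces $P_2\setminus P_1$ and $A_0$ are homotopy equivalent.
\end{lem}
\begin{proof}
Call $x\in P_2$ and $\theta\in S^{d-1}$ related if $\langle x,\theta\rangle>h_1(\theta)$; this forces $x\notin P_1$ and $\theta\in A_0$. The points related to a given $\theta$ form a convex set. The directions related to a given $x$ are the unit vectors of a convex cone not containing $0$.

Every $x\in P_2\setminus P_1$ is related to some direction, every $\theta\in A_0$ to some point, and the relation is open. Partitions of unity therefore give continuous maps $a\colon P_2\setminus P_1\to A_0$ and $b\colon A_0\to P_2\setminus P_1$ that send each element to a related one. As $x$ and $b(a(x))$ are both related to $a(x)$, the segment between them lies in $P_2\setminus P_1$. As $\theta$ and $a(b(\theta))$ are both related to $b(\theta)$, they are not antipodal, and the short arc between them lies in $A_0$. Hence $a$ and $b$ are homotopy inverses.
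\end{proof}

\begin{lem}\label{lem:Aeps}
For small $\eps>0$ the inclusions $A_\eps\subset A_0\subset A_{-\eps}$ are homotopy equivalences.
\end{lem}
\begin{proof}
Let $E_i(\theta)$ be the face of $P_i$ with outer normal $\theta$. If $r(\theta)=0$, then $E_1(\theta)$ and $E_2(\theta)$ lie in one hyperplane, which misses the origin, and by transversality they are disjoint. So there is a vector $w$ with
\[
\langle\cdot,w\rangle<0\text{ on }E_1(\theta),\qquad\langle\cdot,w\rangle>0\text{ on }E_2(\theta).
\]
This condition is open in $\theta$ and convex in $w$. Thus it is satisfied by a smooth field $w(\theta)$ on a neighborhood $U$ of $\{r=0\}$ in the sphere. Choose $\eps$ with $\{|r|\le\eps\}\subset U$.

The one-sided derivative of $h_i$ at $\theta$ in the direction $w$ is $\max_{E_i(\theta)}\langle\cdot,w\rangle$. Hence the derivative of the locally Lipschitz function $r$ along $w(\theta)$ is positive, uniformly on compact subsets of $U$. Since $r$ is homogeneous of degree $0$, we may replace $w$ by its component tangent to the sphere. Multiply it by a non-negative cutoff function supported in $U$ and equal to $1$ on $\{|r|\le\eps\}$. The forward flow of the resulting field preserves each $A_c$ and carries $A_{-\eps}$ into $A_\eps$ in bounded time. This gives the homotopy inverses.
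\end{proof}

\subsection{A flow and its exit set}
The function $F$ tends to $+\infty$ on one part of $\partial\Omega$ and to $-\infty$ on another. The following lemma controls it where these parts meet.

\begin{lem}\label{lem:Parallel}
There is $M_0$ with the following property. If $\{i,j\}=\{1,2\}$, $y\in\Omega$ and $F_i(y)\ge M_0$, then $\grad F_j(y)\ne\lambda\grad F_i(y)$ for all $\lambda\ge1$.
\end{lem}
\begin{proof}
Otherwise such equalities hold along a sequence $y_n\to y$ with $F_i(y_n)\to\infty$. By convexity,
\begin{equation}\label{eqn:Radial}
\langle\grad F_i(z),z\rangle\ge F_i(z)-F_i(0).
\end{equation}
Thus $|\grad F_i(y_n)|\to\infty$, and since $\lambda\ge1$, also $|\grad F_j(y_n)|\to\infty$. By Lemma \ref{lem:F},
\[
-\grad F_k(y_n)=\frac{p_{k,n}}{1+\langle p_{k,n},y_n\rangle}\quad\text{for some }p_{k,n}\in P_k,\quad k=1,2.
\]
Pass to a subsequence with $p_{k,n}\to p_k$. Both $p_1$ and $p_2$ lie on the hyperplane $1+\langle\cdot,y\rangle=0$, which supports $P_1$ and $P_2$. They also lie on one ray from the origin. Hence $p_1=p_2$, contrary to transversality.
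\end{proof}

For $M>\max\{M_0,F_1(0),F_2(0)\}$ put
\[
G=\{y\in\Omega\mid F_1(y)\le M,\ F_2(y)\le M\},\qquad N_i=G\cap\{F_i=M\}.
\]
Then $G$ is a convex body with boundary $N_1\cup N_2$. By Lemma \ref{lem:Parallel}, all critical points of $F$ lie in $\inn G$. On $N_1\cap N_2$ the gradients of $F_1$ and $F_2$ are linearly independent: Lemma \ref{lem:Parallel} excludes a positive proportionality factor, and \eqref{eqn:Radial} excludes the others. So $N_2$ is a compact manifold with boundary.

\begin{lem}\label{lem:Exit}
If $F$ has no critical points, then $N_2$ is contractible. If all critical points are non-degenerate, then at least $\tilde b_{k-1}(N_2)$ of them have index $k$.
\end{lem}
\begin{proof}
At each $y\in\partial G$ there is a vector $V$ such that
\[
dF(V)<0,\qquad dF_1(V)<0\ \text{ if }y\in N_1,\qquad dF_2(V)>0\ \text{ if }y\in N_2.
\]
On $N_1\cap N_2$ this follows from linear independence. On $N_1\setminus N_2$ we have $dF_1\ne0$, so the only obstruction is $dF=-c\,dF_1$ with $c\ge0$. This means $dF_2=(1+c)dF_1$, which Lemma \ref{lem:Parallel} forbids. The case $y\in N_2\setminus N_1$ is symmetric. Glue these vectors with the field $-\grad F$ on $\inn G$ by a partition of unity. We obtain a smooth field $V$ near $G$ that satisfies the above conditions on $\partial G$, equals $-\grad F$ near the critical set, and has $dF(V)<0$ at all other points of $G$.

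A trajectory of $V$ stays in $G$ until it meets $N_2$, and then leaves $G$ at once. If there are no critical points, then $dF(V)\le-c<0$ on $G$, and every trajectory meets $N_2$. The hitting time is lower semicontinuous because $N_2$ is closed, and upper semicontinuous because the exit is immediate. So the flow retracts $G$ onto $N_2$ by deformation. (This is Wa\.zewski's principle.)

In general, $(G,N_2)$ is an index pair for the flow. If the critical points are non-degenerate, then they are finite in number and form a Morse decomposition of the maximal invariant set in $G$. By the Morse inequalities for index pairs \cite[Section 3]{CZ}, the number of those of index $k$ is at least $\dim H_k(G,N_2)$. As $G$ is contractible, this equals $\tilde b_{k-1}(N_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Exist}]
Let $\rho_i^M(\theta)$ be the radial function of $\{F_i\le M\}$ in the direction $-\theta$. As $M\to\infty$ it increases to the corresponding radial function of $K_i^\circ$, which is $1/h_i(\theta)$. By Dini's theorem the convergence is uniform. The map $y\mapsto-y/|y|$ identifies $N_2$ with $\{\rho_2^M\le\rho_1^M\}$. So, for $\eps$ as in Lemma \ref{lem:Aeps} and large $M$,
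\[
A_\eps\subset N_2\subset A_{-\eps}.
\]
The composite inclusion is a homotopy equivalence. Hence the homology of $A_\eps$ injects into that of $N_2$, and $A_\eps$ is contractible if $N_2$ is. By Lemmas \ref{lem:A0} and \ref{lem:Aeps}, $A_\eps$ is homotopy equivalent to $P_2\setminus P_1$. Now apply Lemma \ref{lem:Exit}.
\end{proof}

\begin{exl}
Let $K_1$ be the unit ball, and let $\psi$ be a smooth function on the sphere with regular value $0$. For small $\eps>0$, the function $1+\eps\psi$ is the support function of a body $K_2$ transversal to $K_1$, and $A_0=\{\psi>0\}$. Let $d=3$, and let $A_0$ be the disjoint union of a disk and an annulus. Then there is a solution, and at least two in the non-degenerate case, although $K_2\setminus K_1$ has the Euler characteristic of a point.
\end{exl}

\begin{exl}\label{exl:None}
The segments $K_1=[0,2]$ and $K_2=[0,1]$ have no solution, so transversality is needed.

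A convex body $K$ and its translate $K+v$, $v\ne0$, never have a solution. Indeed, let the affine function $\ell$, positive on both bodies, be the denominator of a solution. Then for each affine $f$ the ratio $\int f\ell^{-d-2}\big/\int\ell^{-d-1}$ is the same for both bodies. Write $\ell(x+v)=\ell(x)+c$. By the Cauchy--Schwarz inequality, $\int_K(\ell+c)^{-d-2}\big/\int_K(\ell+c)^{-d-1}$ is strictly decreasing in $c$, so $f=1$ gives $c=0$. But then $f=\langle\cdot,v\rangle$ gives different ratios. Two overlapping equal balls thus show that non-contractibility is needed.
\end{exl}

\section{Moments of inertia in a wedge}\label{sec:Moment}
Let $u$ be an affine function that vanishes at the centroid of a convex body in $\R^d$, and let $W$ be the length of its range on this body. By \cite[Lemma 6.4]{Izm},
\begin{equation}\label{eqn:Width}
\frac{W^2}{2(d+1)(d+2)}\le\|u\|_2^2\le\frac{W^2}{12}.
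\end{equation}
The upper bound concerns a body between two parallel hyperplanes. We show that it survives, with the same constant, when the hyperplanes intersect.

\begin{prp}\label{prp:Key}
Let $u$ and $s$ be affine functions on a convex body $Q$ such that $u(\bc(Q))=0$ and $s>0$ on $Q$. If the values of $u/s$ on $Q$ lie in an interval of length $2t$, then
\[
\int_Qu^2\,dx\le\frac{t^2}3\int_Qs^2\,dx.
\]
\end{prp}

We begin in dimension one.

\begin{lem}\label{lem:Langevin}
A log-concave probability density on $[-1,1]$ with mean $m$ has variance
\[
v\le S(m):=\frac{4(1-m^2)^2}{3(4-m^2)}.
\]
\end{lem}
\begin{proof}
Let $p$ be the density, and let $q$ be the density on $[-1,1]$ proportional to $e^{\lambda x}$ that has the same mean. Unless $p=q$ almost everywhere, $\{p>q\}$ is an interval, say with endpoints $\alpha,\beta$. Integrating $(x-\alpha)(x-\beta)(q-p)\ge0$, we see that the variance of $q$ is at least that of $p$. So we may assume $p=q$, and by symmetry $\lambda\ge0$. For $\lambda=0$ we have equality. For $\lambda>0$,
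\[
m=\coth\lambda-\frac1\lambda,\qquad v=\frac{dm}{d\lambda}=1-m^2-\frac{2m}\lambda.
\]
Put $z=m^2$ and $\Lambda(m)=\frac{6m(4-z)}{(1-z)(8+z)}$. Then $S(m)=1-m^2-2m/\Lambda(m)$, so $v>S(m)$ is equivalent to $\lambda>\Lambda(m)$. Differentiation gives
\[
\Lambda'(m)S(m)=\frac{8(32+4z+19z^2-z^3)}{(8+z)^2(4-z)}=\frac{256+32z+152z^2-8z^3}{256-12z^2-z^3}\ge1.
\]
The function $\lambda-\Lambda(m(\lambda))$ tends to $0$ as $\lambda\to0$. Wherever it is positive, its derivative is $1-\Lambda'v<1-\Lambda'S\le0$. Hence it is never positive.
\end{proof}

\begin{lem}\label{lem:Needle}
In the situation of Lemma \ref{lem:Langevin}, let $|\eps|<1$ and $A=(1-\eps m)^2$. Then
\[
3v(1-\eps^2)^2\le A(A+\eps^2v).
\]
\end{lem}
\begin{proof}
Put $a=m-\eps$, $b=\eps(1-m^2)$ and $B=(1-m^2)(1-\eps^2)$. Then
\[
A-B=a^2,\qquad m^2A=(a+b)^2.
\]
Multiply the claim by $(1-m^2)^2/v$. Lemma \ref{lem:Langevin} says that $(1-m^2)^2/v\ge3-\frac34m^2$, so it suffices to show
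\[
3(A^2-B^2)+b^2A-\tfrac34m^2A^2\ge0.
\]
Since $A\ge B>0$, we have $A^2-B^2\ge Aa^2$. Therefore the left hand side is at least
\[
A\big(3a^2+b^2-\tfrac34(a+b)^2\big)=\tfrac14A(3a-b)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:Key}]
We use the localization lemma of Kannan, Lov\'asz and Simonovits \cite[Corollary 2.4]{KLS}. It implies that if $f,g$ are continuous on $Q$ with $\int_Qf>0$ and $\int_Qg=0$, then the same two relations hold for some log-concave probability measure on a segment in $Q$.

Suppose that the proposition fails, and take $f=3u^2-t^2s^2$, $g=u$. For the measure obtained, $u$ has mean zero and positive variance. In particular, the measure is not a point mass. Parametrize the segment affinely by $x\in[-1,1]$, and let $m$ and $v$ be the mean and the variance of $x$. Then $u=c(x-m)$ and $s=c'(1-\eps x)$, where $c\ne0$, $c'>0$ and $|\eps|<1$. The values of $u/s$ at $x=\pm1$ differ by
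\[
\frac{2|c|}{c'}\cdot\frac{1-\eps m}{1-\eps^2}\le2t.
\]
By Lemma \ref{lem:Needle} we get
\[
3\int u^2=3c^2v\le\frac{c^2A}{(1-\eps^2)^2}(A+\eps^2v)\le t^2c'^2(A+\eps^2v)=t^2\int s^2,
\]
a contradiction.
\end{proof}

\section{Fitting centroids of nested bodies}\label{sec:Nested}
\subsection{Affine majorants}
The first lemma is a form of the estimate behind Birkhoff's contraction theorem \cite{Bir}.

\begin{lem}\label{lem:Birk}
Let $K_2\subset\inn K_1$ and $\diam_{K_1}(K_2)\le2\artanh t$, where $t<1$. Let $u,s$ be affine functions with $s\ge|u|$ on $K_1$ and $s\ne\pm u$. Then $s>0$ on $K_2$, and the values of $u/s$ on $K_2$ lie in an interval of length $2t$.
\end{lem}
\begin{proof}
The functions $f=s+u$ and $g=s-u$ are positive on $\inn K_1$, and $\artanh(u/s)=\frac12\log(f/g)$. By \eqref{eqn:Diam}, any two values $\alpha\ge\beta$ of this function on $K_2$ differ by at most $2\artanh t$. Finally,
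\[
\tanh\alpha-\tanh\beta=\frac{2\sinh(\alpha-\beta)}{\cosh(\alpha+\beta)+\cosh(\alpha-\beta)}\le2\tanh\frac{\alpha-\beta}2.\qedhere
\]
\end{proof}

Let $K$ be a convex body with centroid $0$ and gauge $\|v\|_K=\inf\{\lambda>0\mid v\in\lambda K\}$. For a linear function $u$ put
\[
h_K(u)=\min\{s(0)\mid s\text{ affine},\ s\ge|u|\text{ on }K\}.
\]
Note that $s(0)=\|s\|_1$ for all these $s$.

\begin{lem}\label{lem:Dual}
The minimum exists and equals the maximum of $u$ on
\[
B=\{v\mid\|v\|_K+\|{-v}\|_K\le2\}.
\]
In particular, $h_K$ is a norm, and \eqref{eqn:Chord} holds.
\end{lem}
\begin{proof}
Let $K^*$ be the set of linear functions that are at most $1$ on $K$. For $c>0$, a majorant $s\ge|u|$ with $s(0)=c$ is the same as a pair $\ell_1,\ell_2\in K^*$ with $s-u=c(1-\ell_1)$ and $s+u=c(1-\ell_2)$. So it exists if and only if $u\in\frac c2(K^*-K^*)$. The support function of $K^*-K^*$ is $\|v\|_K+\|{-v}\|_K$, so this means $u\le c$ on $B$.

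If $\Cov(K)$ is the identity, then $\max_uh_K(u)/\|u\|_2$ is therefore the largest value of the radial function of $B$. In the direction of a chord with parts $a$ and $b$, this function equals $2/(a^{-1}+b^{-1})$.
\end{proof}

\begin{rem}
The body $B$ is the unit ball of the Hilbert metric at the centroid. Thus $\sigma_1$ is the best constant in a comparison between the Hilbert metric and the Riemannian metric given by the ellipsoids of inertia. For comparisons with the Blaschke metric and other centro-affine metrics, see \cite{Hil}.
\end{rem}

\subsection{Uniqueness}
\begin{proof}[Proof of the lower bound in \eqref{eqn:Main}]
Let $K_2\subset\inn K_1$ have Hilbert diameter $\Delta$, and put $t=\tanh(\Delta/2)$. Assume that $t<\sigma_2(K_1)$ or $\sinh(\Delta/2)<\sigma_1(K_1)$.

The function $F$ tends to $+\infty$ at the boundary of the convex domain $\Omega=\inn K_1^\circ$. If its Hessian is positive definite at all critical points, then there is exactly one of them, by Morse theory \cite[Lemma 6.6]{Izm}. The hypotheses are projectively invariant. By \eqref{eqn:Hess} it therefore suffices to assume $\bc(K_1)=\bc(K_2)=0$ and to prove
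\[
q_2(u)<q_1(u)\quad\text{for all linear }u\ne0,
\]
where $q_i(f)$ denotes the mean of $f^2$ over $K_i$. For affine $s$ we have
\begin{equation}\label{eqn:Split}
q_i(s)=s(0)^2+q_i(s-s(0)).
\end{equation}
A linear function $u\ne0$ changes sign on $K_1$, so its majorants differ from $\pm u$. Lemma \ref{lem:Birk} and Proposition \ref{prp:Key} give
\begin{equation}\label{eqn:Key}
3q_2(u)\le t^2q_2(s)\quad\text{whenever }s\ge|u|\text{ on }K_1.
\end{equation}

\emph{First case: $t<\sigma_2(K_1)$.} Let $\lambda$ be the maximum of $q_2/q_1$ on non-zero linear functions, attained at $u$. Suppose $\lambda\ge1$. Then $q_2(s)\le\lambda q_1(s)$ for all affine $s$, by \eqref{eqn:Split}. Now \eqref{eqn:Key} yields $3\lambda q_1(u)\le t^2\lambda q_1(s)$ for every $s\ge|u|$. Hence $\sigma_2(K_1)\le t$, a contradiction.

\emph{Second case: $\sinh(\Delta/2)<\sigma_1(K_1)$.} Write $h=h_{K_1}$, and let $\mu$ be the maximum of $q_2/h^2$ on non-zero linear functions. Choose $u$ with $h(u)=1$ and $q_2(u)=\mu$, and a majorant $s=1+w\ge|u|$ with $w$ linear. The functions $s\pm u$ are non-negative on $K_1$, so
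\[
|w\pm u|=|(s\pm u)-1|\le(s\pm u)+1\quad\text{on }K_1.
\]
Thus $h(w\pm u)\le2$, and by the parallelogram law
\[
q_2(w)+q_2(u)=\tfrac12\big(q_2(w+u)+q_2(w-u)\big)\le4\mu.
\]
Hence $q_2(s)=1+q_2(w)\le1+3\mu$, and \eqref{eqn:Key} gives $3\mu\le t^2(1+3\mu)$. That is, $3\mu\le t^2/(1-t^2)=\sinh^2(\Delta/2)$. For every linear $u'\ne0$ we conclude
\[
3q_2(u')\le3\mu\,h(u')^2<\sigma_1(K_1)^2h(u')^2\le3q_1(u').\qedhere
\]
\end{proof}

\subsection{Non-uniqueness}
As in the examples of \cite{Izm}, a second solution is produced by a thin inner body.

\begin{lem}\label{lem:Thin}
Let $\bc(K)=0$ and $\pm v\in\inn K$. If $u(v)>\sqrt3\,\|u\|_2$ for some linear function $u$, then
\[
D(K)\le\artanh\|v\|_K+\artanh\|{-v}\|_K.
\]
\end{lem}
\begin{proof}
Let $K_2$ be the closed $\eps$-neighborhood of the segment $[-v,v]$. It has centroid $0$, so $y=0$ is a critical point of $F$ for the pair $(K,K_2)$. As $\eps\to0$, the mean of $u^2$ over $K_2$ tends to $u(v)^2/3>\|u\|_2^2$. By \eqref{eqn:Hess}, for small $\eps$ the origin is not a local minimum of $F$, and the global minimum is another solution. The Hilbert diameter of $K_2$ tends to the Hilbert distance between $-v$ and $v$, which is the stated sum.
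\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eqn:Main}]
Let $\sigma_1(K)<\tau<\frac12$. Replacing $K$ by a projective image, we may assume that $\bc(K)=0$ and $\sqrt3\,\|u\|_2<\tau h_K(u)$ for some linear $u$. By Lemma \ref{lem:Dual} there is $v$ with $u(v)=\tau h_K(u)$ and $\|v\|_K+\|{-v}\|_K\le2\tau<1$. Since $\artanh$ is superadditive, Lemma \ref{lem:Thin} gives $D(K)\le\artanh(2\tau)$. Let $\tau\to\sigma_1(K)$.
\end{proof}

\subsection{The range of the invariants}
We need the slicing theorem of Klartag and Lehec \cite{KL}; see \cite[Section 2.5]{BGVV} for the passage from bodies to densities. It states that, with an absolute constant $C_0$, every log-concave probability density $f$ on $\R^k$ with identity covariance matrix satisfies
\begin{equation}\label{eqn:Slicing}
\sup f\le C_0^k.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:Unique}]
Let $K'$ and $u$ be as in the definition of $\sigma_p$, and let $u(K')=[-a,b]$. The function
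\[
s=\frac{2ab+(b-a)u}{a+b}
\]
equals $|u|$ where $u=-a$ or $u=b$, so $s\ge|u|$ on $K'$. Integrating $(u+a)(b-u)\ge0$ gives $\|u\|_2^2\le ab$. Hence
\[
\|s\|_2^2\le\frac{4a^2b^2+(b-a)^2ab}{(a+b)^2}=ab\le\frac{(a+b)^2}4.
\]
Together with the lower bound in \eqref{eqn:Width}, this gives $\sigma_2\ge\kappa_d$. The inequality $\sigma_2\le\sigma_1$ follows from $\|s\|_1\le\|s\|_2$.

Now let $\bc(K)=0$, and let $\Cov(K)$ be the identity. Then $\vol K\ge C_0^{-d}$ by \eqref{eqn:Slicing}. Milman and Pajor \cite{MP} proved that $\vol(K\cap-K)\ge2^{-d}\vol K$ whenever $\bc(K)=0$. Comparison with the volume of a ball shows that $K\cap-K$ contains a vector of length at least $c\sqrt d$, with an absolute $c>0$. By \eqref{eqn:Chord}, $\sigma_1\le\sqrt3/(c\sqrt d)$. This proves \eqref{eqn:Range}.

The last claim follows, because $2\arsinh\sigma$ and $\artanh2\sigma$ are both of the form $2\sigma(1+O(\sigma^2))$ as $\sigma\to0$.
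\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Santalo}]
As in Section \ref{sec:Cross}, we may assume $0\in\inn L_1\cap\inn L_2$. Put $K_i=L_i^\circ$. Since $(L_i-y)^\circ=\phi_y(K_i)$, the Santal\'o points of $(L_1,L_2)$ are the solutions for $(K_1,K_2)$. Transversality of either pair means that $\langle x,y\rangle\ne-1$ for all $x\in K_1\cap K_2$ and $y\in L_1\cap L_2$. The map $y\mapsto-y/|y|$ is a homotopy equivalence from $L_2\setminus L_1$ to the set of directions in which the support function of $K_1$ exceeds that of $K_2$. By Lemma \ref{lem:A0}, this set is homotopy equivalent to $K_1\setminus K_2$. So Theorem \ref{thm:Exist} gives existence. Uniqueness follows from Theorem \ref{thm:Unique} and $\diam_{K_2}(K_1)=\diam_{L_1}(L_2)$.
\end{proof}

\section{Symmetric cones and the cube}\label{sec:Special}
Here we prove Theorem \ref{thm:Sym}. Put $n=d+1$, and let $\mathcal C\subset\R^n$ be the cone over $K$. Up to affine maps, the admissible images of $K$ are the sections $K'=\mathcal C\cap\{\langle\cdot,y\rangle=1\}$ with $y$ in the interior of the dual cone. Affine functions on $K'$ are restrictions of linear functions $f$ on $\R^n$. Let $X$ be a random point of $\mathcal C$ with density proportional to $e^{-\langle x,y\rangle}$, and write $\E f$ for $\E f(X)$. Integration over the sections parallel to $K'$ gives
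\begin{equation}\label{eqn:Exp}
\E f=n\,f(\bc(K')),\qquad\E f^2=n(n+1)\|f\|_2^2.
\end{equation}

\subsection{Symmetric cones}
We use the following facts from \cite[Chapter III]{FK}. A symmetric cone $\mathcal C$ is the cone of squares of a Euclidean Jordan algebra with unit $e$. It is self-dual for the scalar product $\langle a,b\rangle$ defined as the trace of multiplication by $ab$. Every element can be written as $a=\sum a_ic_i$, where the $c_i\in\mathcal C$ are pairwise orthogonal primitive idempotents with sum $e$. The number $\alpha_i=\langle c_i,c_i\rangle$ is the dimension divided by the rank of the simple factor containing $c_i$, and $\sum\alpha_i=n$. If all $a_i>0$, then
\[
\int_{\mathcal C}e^{-\langle x,a\rangle}\,dx=\mathrm{const}\cdot\prod a_i^{-\alpha_i}.
\]

By homogeneity it suffices to consider $y=e$. The last formula shows that the $\langle c_i,X\rangle$ are independent gamma variables, with mean and variance $\alpha_i$. In particular $\E X=e$, so that $\bc(K')=e/n$.

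Let $u=\langle a,\cdot\rangle$ with $\E u=\sum\alpha_ia_i=0$. Then $s=\sum|a_i|\langle c_i,\cdot\rangle$ satisfies $s\ge|u|$ on $\mathcal C$, and
\[
\E s^2=\sum\alpha_ia_i^2+\Big(\sum\alpha_i|a_i|\Big)^2\le(n+1)\sum\alpha_ia_i^2=(d+2)\,\E u^2.
\]
Hence $\sigma_2(K)\ge\sqrt{3/(d+2)}$, and Theorem \ref{thm:Unique} gives the lower bound for $D(K)$.

For an odd-dimensional simplex and for an irreducible cone of even rank, the $\alpha_i$ are equal and their number is even. So we can choose $a_i=\pm1$ with $\sum\alpha_ia_i=0$. Then $(e\pm a)/n\in K'$, $u(a/n)=1$, and $\|u\|_2^2=1/(d+2)$. Move the origin to $e/n$ and apply Lemma \ref{lem:Thin} to $v=\tau a/n$, where $\sqrt{3/(d+2)}<\tau<1$. It gives $D(K)\le2\artanh\tau$, which proves the equality.

\subsection{The cube}
For $u=\sum x_i$ on $[-1,1]^d$ we have $\|u\|_2^2=d/3$. Any majorant $s$ is at least $d$ at the two vertices $\pm(1,\dots,1)$, so $s(0)\ge d$. Hence $\sigma_1\le1/\sqrt d$.

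For the lower bound we must consider all $y$. Here $\mathcal C=\{|x_i|\le x_0,\ i=1,\dots,d\}$. Scale $y$ so that $\E x_0=1$, and put $m_i=\E x_i$. Conditionally on $x_0$, the other coordinates are independent, with densities proportional to $e^{-y_ix_i}$ on $[-x_0,x_0]$. After reflections we may assume $y_i\le0$ for $i\ge1$, so that $0\le m_i<1$.

A linear function with $\E u=0$ has the form $u=\sum b_i(x_i-m_ix_0)$. On $\mathcal C$ we have $|x_i-m_ix_0|\le x_0-m_ix_i$. Therefore $s=\sum|b_i|(x_0-m_ix_i)$ is a majorant, and
\[
\E s=\sum|b_i|(1-m_i^2)\le2\sum|b_i|(1-m_i).
\]
A random variable $Z$ with a non-increasing density on $[0,\infty)$ is a mixture of uniform distributions on intervals $[0,\ell]$, and hence satisfies $\Var Z\ge\frac13(\E Z)^2$. Apply this to $Z=x_0-x_i$ conditionally on $x_0$. With Jensen's inequality we get $\E\Var(x_i\mid x_0)\ge\frac13(1-m_i)^2$. Thus
\[
\E u^2\ge\E\Var(u\mid x_0)\ge\frac13\sum b_i^2(1-m_i)^2\ge\frac{(\E s)^2}{12d}.
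\]
By \eqref{eqn:Exp},
\[
\frac{3\|u\|_2^2}{\|s\|_1^2}=\frac{3n}{n+1}\cdot\frac{\E u^2}{(\E s)^2}\ge\frac{d+1}{4d(d+2)}\ge\frac1{4(d+1)}.
\]
This completes the proof of Theorem \ref{thm:Sym}.

\section{The dimension of the set of solutions}\label{sec:Dim}
\begin{proof}[Proof of Theorem \ref{thm:Dim}]
Let $y$ be a point of a $k$-dimensional submanifold consisting of solutions, $k\ge1$, and let $E$ be the tangent space at $y$. Then $E\subset\ker D^2F(y)$. Project the uniform probability measure on $\phi_y(K_i)$ orthogonally to $E$. The image has a log-concave density $f_i$, supported on the projection $Q_i$ of $\phi_y(K_i)$. By \eqref{eqn:Hess}, $f_1$ and $f_2$ have the same covariance matrix. Choose coordinates on $E$ in which it is the identity.

By Lemma \ref{lem:Birk} with constant $s$, each width of $\phi_y(K_2)$ is at most $t$ times the corresponding width of $\phi_y(K_1)$. Hence $Q_2-Q_2\subset t(Q_1-Q_1)$. We use two inequalities of Rogers and Shephard, for difference bodies \cite{RS1} and for products of sections and projections \cite{RS2}:
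\[
\vol(Q_1-Q_1)\le\binom{2k}k\vol Q_1,\qquad\vol Q_1\cdot\sup f_1\le\binom dk.
\]
Moreover $\sup f_1\ge(2\pi e)^{-k/2}$, since the Gaussian has the largest entropy for a given covariance. Applying \eqref{eqn:Slicing} to $f_2$, we obtain
\[
C_0^{-k}\le\vol Q_2\le\vol(Q_2-Q_2)\le(4t)^k\vol Q_1\le\Big(4t\sqrt{2\pi e}\,\frac{ed}k\Big)^k.
\]
Thus $k\le Ctd$.

For the converse, choose $\tau\in(0,t)$ with $\tau^2>\frac{(k+1)(k+2)}{(d+1)(d+2)}$, and $\eps\in(0,t-\tau)$. In $\R^k\times\R^{d-k}$ put
\[
K_1=\{|x'|+|x''|\le1\},\qquad K_2=\{|x'|\le\tau,\ |x''|\le\eps\}.
\]
Since $K_1=-K_1$ and $K_2\subset tK_1$, the Hilbert diameter is at most $2\artanh t$. Both centroids are at the origin. Each coordinate of $x'$ has variance $\frac{k+1}{(d+1)(d+2)}$ on $K_1$, and the larger variance $\frac{\tau^2}{k+2}$ on $K_2$. By \eqref{eqn:Hess}, the function $F(y',0)-F(0)$ takes a negative value, and it does not depend on $\eps$. On the other hand, $F_1$ is minimal at $0$ and $|y''|<1$ on $\Omega$, so
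\[
F(0,y'')-F(0)\ge\log(1-\eps).
\]
For small $\eps$, a minimum point $(y',y'')$ of $F$ therefore has $y'\ne0$. Its orbit under the orthogonal group of $\R^k$ is a $(k-1)$-sphere of solutions.
\end{proof}

\section{Open questions}\label{sec:Open}
\subsection{The exact threshold}
The two sides of \eqref{eqn:Main} agree up to terms of order $\sigma_1^3$, but they do not determine $D(K)$ in a fixed dimension. For $\sigma_1\ge\frac12$ the upper bound is vacuous.

\begin{prb}
Find $D(K)$ for the cube and for even-dimensional simplices. Is $\sigma_1([-1,1]^d)=1/\sqrt d$?
\end{prb}

\subsection{Uniqueness for crossing bodies}
By Theorem \ref{thm:Exist}, a transversal pair of convex bodies can have a unique and non-degenerate solution only if the reduced Betti numbers of $K_2\setminus K_1$ sum to at most one.

\begin{prb}
Suppose that $K_2\setminus K_1$ is homotopy equivalent to a sphere. Is there a projectively invariant metric condition that implies uniqueness?
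\end{prb}

\end{document}
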